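\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Gie}{\operatorname{Gie}}
\newcommand{\A}{\mathbf{A}}

\begin{document}
\title{Fourier--Mukai duality for Higgs bundles on nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a curve acquires nodes, its moduli space of Higgs bundles has a degeneration of Gieseker type with smooth total space. We extend the autoduality of the Hitchin system to this degeneration, in every rank and for all stable curves, over the locus of reduced spectral curves that are unramified over the nodes. The usual form of autoduality fails here: the Poincar\'e line bundle has no maximal Cohen--Macaulay extension to the fiber product of the two moduli spaces. We construct such an extension on a small modification of the fiber product, and prove that it induces an equivalence of derived categories.
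\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Poincar\'e sheaf}
We work over $\mathbf{C}$. Let $\Sigma$ be a connected reduced projective curve with planar singularities. For torsion-free rank one sheaves $F,G$ on $\Sigma$, one of them invertible, set
\begin{equation}\label{P}
\cP_{(F,G)}=\det R\Gamma(F\otimes G)\otimes\det R\Gamma(O_\Sigma)\otimes\det R\Gamma(F)^{-1}\otimes\det R\Gamma(G)^{-1}.
\end{equation}
This line bundle extends to a maximal Cohen--Macaulay sheaf on the product of two fine compactified Jacobians, and the extension is the kernel of a derived equivalence. This is due to Arinkin \cite{Ar} for integral curves, and to Melo, Rapagnetta and Viviani \cite{MRV2} in general. For spectral curves it gives Langlands duality for the $GL(n)$ Hitchin system \cite{HT,DP} over a large part of the Hitchin base. Li \cite{Li1,Li2} extended the sheaf to nonreduced spectral curves in rank two.

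In these applications the spectral curve degenerates and the base curve stays smooth. We ask whether the duality survives on the boundary of the Deligne--Mumford stack $\Mbar_h$. Above a node of the base curve, a general spectral curve has $n$ nodes with a common smoothing parameter. The relative compactified Jacobian is therefore singular. The smooth model of the Hitchin system is the Gieseker space, whose fibers are no longer compactified Jacobians, so the theorems above do not apply to it.

\subsection{Main result}\label{mainsub}
Fix $n,h\geq2$. Let $\cC\to S$ be a family of stable curves of genus $h$ over a variety such that $S\to\Mbar_h$ is smooth, and let $\omega$ be its relative dualizing sheaf. The Hitchin base is the vector bundle over $S$ with fibers $\bigoplus_{i=1}^nH^0(\cC_s,\omega^i)$. Let $B$ be the open subset where the spectral curve $\Sigma_b$ is reduced and is \'etale over the nodes of $\cC_s$. For $b\in B$, the curve $\Sigma_b$ is connected, has planar singularities, and has genus $g=n^2(h-1)+1$.

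If $\cC_s$ is singular, the only condition is that the residue of the Higgs field at each node has distinct eigenvalues. The set $B$ meets the Hitchin base of every stable curve: take $z^n=a$, where $a\in H^0(\omega^n)$ does not vanish at the nodes.

An \emph{expansion} $c:C'\to C$ of a nodal curve replaces some nodes by chains of projective lines, which we call \emph{bubbles}. A \emph{Gieseker Higgs bundle} consists of an expansion, a rank $n$ vector bundle $E$ on $C'$, and a map $\phi:E\to E\otimes c^*\omega$. We require that $c_*E$ is torsion-free, and that on each bubble $E$ is a sum of line bundles of nonnegative degrees, not all zero. It is \emph{stable} if $(c_*E,\phi)$ is stable with respect to $\omega$.

For $\chi$ prime to $n(2h-2)$, let $M_\chi\to B$ be the moduli space of stable Gieseker Higgs bundles with $\chi(E)=\chi$ and spectral curve in $B$. It is a smooth algebraic space, proper and flat over $B$ (Corollary~\ref{smooth}). Above a smooth curve it is the usual Hitchin system restricted to $B$. Let
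$$U\subseteq M_\chi\times_BM_{\chi'}$$
be the open set of pairs of line bundles on the unexpanded spectral curve. Formula \eqref{P} defines a line bundle $\cP_U$ on $U$.

The two bundles in a point of $M_\chi\times_BM_{\chi'}$ live on different expansions. Let $Z_{\chi,\chi'}$ parameterize such a point together with a minimal expansion dominating both. It has projections
$$M_\chi\xleftarrow{\ p\ }Z_{\chi,\chi'}\xrightarrow{\ q\ }M_{\chi'}.$$

\begin{theorem}\label{main}
Let $\chi$ and $\chi'$ be prime to $n(2h-2)$.
\begin{enumerate}
\item The map $(p,q):Z_{\chi,\chi'}\to M_\chi\times_BM_{\chi'}$ is proper and is an isomorphism over $U$. The complement of $U$ has codimension at least two in both spaces.
\item The line bundle $\cP_U$ extends uniquely to a maximal Cohen--Macaulay sheaf $\cP$ on $Z_{\chi,\chi'}$. This sheaf is flat over $M_\chi$ and over $M_{\chi'}$.
\item The functor
$$Rq_*(\cP\otimes^Lp^*(-)):D^b_{coh}(M_\chi)\longrightarrow D^b_{coh}(M_{\chi'})$$
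is an equivalence. It remains so after every base change $B'\to B$ of finite type.
\end{enumerate}
\end{theorem}

In particular, the duality holds for each fixed stable curve and for each Hitchin fiber over $B$. The modification cannot be avoided.

\begin{theorem}\label{negative}
Suppose that some fiber of $\cC\to S$ is irreducible with one node. Then, for every $n\geq2$, the line bundle $\cP_U$ has no maximal Cohen--Macaulay extension to $M_\chi\times_BM_{\chi'}$.
\end{theorem}

\begin{remark}
Theorem~\ref{main} does not cover the whole Hitchin base. We do not treat nonreduced spectral curves, or spectral curves ramified over a node. In the latter case the singularities need not be planar, and the expanded spectral curves are nonreduced.
\end{remark}

\subsection{Review of previous work}
Bundles on expanded curves were introduced by Gieseker \cite{Gi}, and were studied further by Nagaraj and Seshadri \cite{NS} and by Schmitt \cite{Sc}. Balaji, Barik and Nagaraj \cite{BBN} constructed the corresponding degeneration of the Hitchin system for a curve with one node. They showed that its general boundary fiber is a new compactification of the Jacobian. Das \cite{Da} proved that the degeneration is log symplectic.

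For smooth base curves, P\u{a}durariu and Toda \cite{PT} have formulated the duality for the full stack of Higgs bundles. Toda has proved cases of it beyond the elliptic locus \cite{To1,To2}, and has proposed a version for sheaves on smooth surfaces \cite{To3}. We are not aware of an earlier duality theorem for the Gieseker spaces.

Our main input is the theorem of \cite{Ar,MRV2}. The idea of putting two sheaves on a common expansion, where \eqref{P} makes sense at the nodes, is used for compactified Jacobians of nodal curves by Bae, Molcho and Pixton \cite{BMP}. The toric resolution below is the one of Gross and Schoen \cite{GS}. Polarizations with small weight on the bubbles appear in \cite{Sc}; see also \cite{EP}.

\subsection{Outline of the construction and a reformulation of the main theorem}
Let $T$ be the stack of all expansions of $\cC\times_SB$. The expanded spectral curves over $T$ are reducible in general, but they are still reduced and planar. We choose fine compactified Jacobians $\cJ_\chi\to T$ so that $Z_{\chi,\chi'}$ is an \emph{open} substack of $\cJ_\chi\times_T\cJ_{\chi'}$. The Poincar\'e sheaf of the latter restricts to $\cP$. This gives parts (1) and (2) of Theorem~\ref{main} (Corollary~\ref{parts}).

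Let $K$ and $K'$ be the derived direct images of $\cP$ and $\cP^\vee$ on $M_\chi\times_BM_{\chi'}$ and $M_{\chi'}\times_BM_\chi$ respectively. Part (3) is a consequence of the following statement.

\begin{theorem}\label{reform}
Each of the convolutions $K'\circ K$ and $K\circ K'$ over $B$ has the form $\Delta_*\lambda[-g]$, where $\Delta$ is the diagonal and $\lambda$ is a line bundle.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}(3), assuming Theorem~\ref{reform}]
By part (2), the kernels $K$ and $K'$ have finite Tor-dimension over both factors. Since the factors are proper over $B$, the kernels define functors between the bounded coherent derived categories. Both composites are equivalences, so both functors are equivalences. The factors are also flat over $B$. Hence finite Tor-dimension and the convolution formulas are preserved by base change.
\end{proof}

To compute a convolution we pass to a space of three sheaves on one expansion. This space is a toric modification of the fiber product that defines the convolution. It is also a toric modification of a family of compactified Jacobians over $Z_{\chi,\chi}$, where the answer is known.

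Section 2 contains the preliminaries. Section 3 constructs the moduli spaces and the diagram relating them. We prove Theorem~\ref{negative} in Section 4 and Theorem~\ref{reform} in Section 5.

\section{Preliminaries}

\subsection{Cohen--Macaulay sheaves}
We write MCM for maximal Cohen--Macaulay. The following facts are standard; see \cite{BH} and \cite[Section 2]{Ar}.

\begin{lemma}\label{CM}
\begin{enumerate}
\item An MCM sheaf is the direct image of its restriction to any open set whose complement has codimension at least two.
\item Pullback by a flat morphism with Cohen--Macaulay fibers preserves MCM sheaves.
\item Let $X\to Y$ be flat, and let $\mathcal F$ be a sheaf on $X$ that is flat over $Y$ with MCM fibers. If $Y'$ is Cohen--Macaulay and $Y'\to Y$ is any morphism, then the derived pullback of $\mathcal F$ to $X\times_YY'$ is an MCM sheaf.
\item If $X\to Y$ is flat and $Y$ is smooth, then every MCM sheaf on $X$ is flat over $Y$.
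\item A rank one MCM module over a local domain $R$ is generated by at most $e(R)$ elements, where $e(R)$ is the multiplicity.
\end{enumerate}
\end{lemma}

\subsection{Fine compactified Jacobians}
Let $\Sigma$ be a connected reduced projective curve of genus $g$ with planar singularities. Fix an ample line bundle $H$ and an integer $\chi$. For a subcurve $Y$, put
$$q_Y=\chi\cdot\frac{\deg H|_Y}{\deg H}.$$
Assume that $q_Y\notin\mathbf Z$ for all nonempty proper subcurves. A torsion-free rank one sheaf $F$ with $\chi(F)=\chi$ is \emph{stable} if $\chi(G)<q_{\operatorname{Supp}G}$ for every nonzero subsheaf $G$ supported on a proper subcurve. The moduli space of stable sheaves is a fine compactified Jacobian.

\begin{theorem}[\cite{Ar,MRV1,MRV2}]\label{MRV}
Consider a flat family of such curves over a base $T$ of finite type. Let $J_1,J_2$ be two relative fine compactified Jacobians with universal sheaves.
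\begin{enumerate}
\item The maps $J_i\to T$ are proper and flat. Their fibers are reduced local complete intersections of dimension $g$, in which the line bundles are dense.
\item The line bundle \eqref{P} extends to a sheaf $\cP$ on $J_1\times_TJ_2$. Both $\cP$ and $\cP^\vee$ are flat over each factor with MCM fibers, and commute with base change.
\item On $J_1\times_TJ_2\times_TJ_1$ we have
$$Rp_{13*}(p_{12}^*\cP\otimes p_{32}^*\cP^\vee)\simeq\Delta_*\lambda[-g]$$
for a line bundle $\lambda$ on $J_1$.
\end{enumerate}
\end{theorem}

The references work over a versal deformation of the curve, and the form above follows by base change. The extension $\cP$ is a direct image from an open set, so it is canonical. Hence $T$ may also be an algebraic stack.

\subsection{Expansions}\label{exp}
Consider a family of nodal curves with local equation $xy=t$ at a node. A factorization $t=u_0\cdots u_r$ on the base defines a family of expansions. It is glued from the charts $x_jy_j=u_j$ by
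$$x_0=x,\qquad x_{j+1}=y_j^{-1},\qquad y_r=y.$$
Locally, every family of expansions is of this form. Isomorphisms rescale the coordinates on the bubbles, and contracting a bubble multiplies two adjacent factors \cite{ACFW}. In particular, the category of expansions of the node depends only on $t$.

Let $F'$ be a torsion-free rank one sheaf on an expansion, and let $R$ be the preimage of an original node. Thus $R$ is a chain of bubbles or a single point. The degree of $F'$ on a bubble means the degree of its restriction modulo torsion. Define
$$w(F',R)=\sum_{\text{bubbles in }R}\deg F'+\#\{\text{nodes in $R$ at which $F'$ is not invertible}\},$$
where the nodes include the two ends of the chain. We call $F'$ \emph{admissible} along $R$ if all these degrees are nonnegative and $w(F',R)\leq1$.

We use two known facts.
\begin{enumerate}
\item[(a)] The noninvertible torsion-free rank one module at the node has the miniversal deformation $ab=t$ over the base. The family is the cokernel of $\left(\begin{smallmatrix}y&a\\ b&x\end{smallmatrix}\right)$ \cite{Fa}.
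\item[(b)] Let $F$ be a flat family of torsion-free rank one sheaves. Near the node, $\mathbf P(F)$ is the expansion attached to $t=ab$, with the factors suitably ordered. The bundle $O(1)$ has degree one on the bubble, and it agrees with $F$ modulo torsion on each original branch. For any family of expansions $c$, an admissible invertible sheaf $F'$ satisfies $R^1c_*F'=0$. Giving $F'$ is equivalent to giving the flat torsion-free family $F=c_*F'$ together with a morphism of expansions to $\mathbf P(F)$, and $F'$ is then the pullback of $O(1)$ \cite{EP}.
\end{enumerate}

By (b), an admissible sheaf is the direct image of an admissible invertible sheaf on a finer expansion. Consequently, direct image under a contraction of bubbles preserves admissibility and $w$, and its $R^1$ vanishes.

\subsection{A toric lemma}
For a finite set $I$, let
$$V_I=\operatorname{Spec}\mathbf C[t,a_i,b_i:i\in I]/(a_ib_i-t:i\in I).$$
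This is the toric variety of the cone over the cube $[0,1]^I$. Subdivide the cube along the hyperplanes where two coordinates agree. We obtain a proper birational toric map $\tV_I\to V_I$.

Each ordering $i_1,\dots,i_k$ of $I$ gives a chart $\A^{k+1}$ of $\tV_I$, on which
\begin{equation}\label{chart}
t=u_0\cdots u_k,\qquad a_{i_j}=u_0\cdots u_{j-1},\qquad b_{i_j}=u_j\cdots u_k.
\end{equation}
Thus $\tV_I$ is smooth, and it is flat over the $t$-line.

\begin{lemma}\label{toric}
\begin{enumerate}
\item Over $V_I$, the variety $\tV_I$ represents expansions equipped with a morphism to each of the expansions $t=a_ib_i$, such that no bubble is contracted by all these morphisms.
\item The derived direct image of $O_{\tV_I}$ on $V_I$ is $O_{V_I}$.
\item If $I=I_1\sqcup I_2\sqcup I_3$, then the natural map
$$\mu:\tV_I\to\tV_{I_1\sqcup I_2}\times_{\tV_{I_2}}\tV_{I_2\sqcup I_3}$$
is proper and satisfies $R\mu_*O=O$.
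\end{enumerate}
\end{lemma}

\begin{proof}
For (1), work over a local base. Each morphism keeps at most one bubble. Order $I$ by the position of that bubble, putting the indices with $a_i$ invertible first and those with $b_i$ invertible last. The expansion is then given by a factorization \eqref{chart}. The morphisms fix the coordinates $x_j=x/a_{i_j}$, so they determine the $u_j$ through $x_j=u_jx_{j+1}$ and $x_ky_k=u_k$. The ordering is unique up to exchanging $i_j$ and $i_{j+1}$ when $u_j$ is invertible. This is exactly the gluing of the toric charts.

Part (2) holds for every proper birational toric map of normal toric varieties.

In (3), the target is covered by products of hypersurfaces
$$u_0\cdots u_r=v_0\cdots v_s,$$
with one hypersurface for each coordinate of a chart of $\tV_{I_2}$. The target is therefore a normal toric variety. The map $\mu$ is toric and is an isomorphism where $t\neq0$. It is proper because both sides are proper over $V_I$. We conclude as in (2).
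\end{proof}

\section{Moduli of Higgs bundles on nodal curves}

\subsection{Gieseker spaces and their local structure}
We will use the next construction both over $B$ and over the stack of expansions. We therefore allow any data $\Sigma\to\cC\to B$ with the following properties.
\begin{enumerate}
\item[$(*)$] The base $B$ is smooth and $\cC\to B$ is a family of nodal curves. Near each point of $B$, the smoothing parameters of the nodes define a smooth map $B\to\A^m$. The map $\Sigma\to\cC$ is finite, flat, and \'etale over the nodes. The fibers of $\Sigma\to B$ are connected, reduced and planar, and they are smooth over a dense open set.
\end{enumerate}

Call a node of $\Sigma_b$ \emph{marked} if it lies over a node of $\cC_b$. An expansion $\cC'\to\cC$ induces an expansion $c:\Sigma'=\Sigma\times_{\cC}\cC'\to\Sigma$ at the marked nodes. A sheaf on $\Sigma'$ is \emph{admissible} if it is admissible along the preimage of each marked node.

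\begin{definition}
Let $J_1,\dots,J_k$ be relative fine compactified Jacobians of $\Sigma/B$ with universal sheaves. Let $\Gie(J_1,\dots,J_k)$ parameterize an expansion $\cC'$ and admissible sheaves $F_1,\dots,F_k$ on $\Sigma'$ such that:
\begin{enumerate}
\item each $F_i$ is invertible along the preimages of the marked nodes;
\item each $c_*F_i$ is identified with a pullback of the universal sheaf of $J_i$;
\item above every bubble of $\cC'$, some $F_i$ has positive degree.
\end{enumerate}
\end{definition}

Forgetting one sheaf, and contracting the bubbles that no longer satisfy (3), defines a morphism between these spaces.

\begin{proposition}\label{local}
Fix a point $(F_1,\dots,F_k)$ of $J=J_1\times_B\cdots\times_BJ_k$ over $b\in B$. For each node $e$ of $\cC_b$, let $I_e$ be the set of pairs $(i,z)$ such that $z\in\Sigma_b$ lies over $e$ and $F_i$ is not invertible at $z$. Put
$$V=\prod_eV_{I_e},\qquad \tV=\prod_e\tV_{I_e}.$$
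\'Etale locally at this point, there is a flat map $J\to B\times_{\A^m}V$ such that
$$\Gie(J_1,\dots,J_k)=J\times_V\tV.$$
These descriptions are compatible with the forgetful maps.
\end{proposition}

\begin{proof}
For each $(i,z)$, choose a presentation of the $i$-th universal sheaf at $z$ as in (a). These choices define the map.

To prove flatness, it suffices to treat one factor $J_i$. Deformations of a torsion-free sheaf on a reduced curve are formally smooth over the product of the deformations of its stalks at the singular points \cite[Section A]{FGS}. Put $\Lambda=\widehat O_{B,b}$. The complete local ring of $J_i$ is then a power series ring over $R_1\widehat\otimes_\Lambda R_2$. Here $R_1$ is the ring of the equations $ab=t$ at the marked nodes, and $R_2$ accounts for the other singular points.

The ring $R_1$ is faithfully flat over $\Lambda$, and $J_i$ is flat over $B$. Hence $R_2$ is flat over $\Lambda$, and the complete local ring of $J_i$ is flat over $R_1$.

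Since $\Sigma\to\cC$ is \'etale at $z$, expansions of $z$ and of $e$ are the same thing. By (b), a lift to $\Gie(J_1,\dots,J_k)$ is an expansion of each node $e$ together with a morphism to $\mathbf P(F_i)$ at $z$, for every $(i,z)\in I_e$. Condition (3) says that no bubble is contracted by all these morphisms. Now apply Lemma~\ref{toric}(1). The same description identifies the forgetful maps with the toric projections.
\end{proof}

\begin{corollary}\label{rational}
The space $\Gie(J_1,\dots,J_k)$ is a Cohen--Macaulay algebraic space, proper and flat over $B$. Its projection $\nu$ to $J$ satisfies $R\nu_*O=O$.
\end{corollary}

\begin{proof}
The map $J\to V$ is flat because $B\to\A^m$ is smooth. Its fibers are Cohen--Macaulay because $J$ is. The assertions now follow by base change from the properties of $\tV\to V$.
\end{proof}

\subsection{Hitchin fibration and spectral curve}
Return to the setting of Subsection~\ref{mainsub}, and pull $\cC$ back to $B$. The spectral cover $\pi:\Sigma\to\cC$ satisfies $(*)$.

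Let $J_\chi$ be the compactified Jacobian for the polarization $\pi^*\omega$. It is fine, because $\chi$ is prime to $\deg\pi^*\omega=n(2h-2)$. For the same reason, some monomial in $\det R\Gamma(F)$ and $\det R\Gamma(F\otimes\pi^*\omega)$ has weight one under scalar automorphisms of $F$. We normalize all families by trivializing this line. This gives universal sheaves, compatible with contraction of bubbles.

Twisting by $\omega$ adds $n(2h-2)$ to $\chi$. It changes $\cP_U$ only by line bundles pulled back from the two factors. We may therefore assume from now on that $\chi,\chi'>0$.

The curve $\Sigma'$ is the spectral curve over $\cC'$, and it is \'etale above the bubbles. A Higgs bundle on $\cC'$ thus corresponds to a torsion-free rank one sheaf on $\Sigma'$ that is invertible along the preimages of the marked nodes. Suppose that its degrees on the bubbles are nonnegative. Its direct image is torsion-free exactly when no nonzero section on a chain vanishes at both ends. This means that each chain has total degree at most one. We conclude that
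$$M_\chi=\Gie(J_\chi),\qquad Z_{\chi,\chi'}=\Gie(J_\chi,J_{\chi'}).$$

\begin{corollary}\label{smooth}
The space $M_\chi$ is smooth, and it is proper and flat over $B$.
\end{corollary}

\begin{proof}
Only smoothness remains to be checked. By (b), a Gieseker bundle $E$ is generated by $c^*c_*E$. Stability therefore implies that $(E,\phi)$ has only scalar endomorphisms.

The dualizing sheaf of the expansion is $c^*\omega$. By Serre duality, the trace identifies the obstruction space of $(E,\phi)$ with that of $(\det E,\operatorname{tr}\phi)$. The latter object is unobstructed along every deformation of the curve. Hence $M_\chi$ is smooth over the stack of expansions of $\cC/S$, which is itself smooth.
\end{proof}

\subsection{Compactified Jacobians of expanded spectral curves}
Let $T\to B$ be the stack of all expansions of $\cC$, with universal curves $\Sigma'\to\cC'\to T$. By Subsection~\ref{exp}, these curves satisfy $(*)$ on smooth charts of $T$.

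Let $\cJ_\chi\to T$ parameterize normalized admissible sheaves $F$ on $\Sigma'$ with $c_*F\in J_\chi$. We now allow $F$ to be noninvertible at the nodes of the chains.

\begin{proposition}\label{fine}
Locally on $T$, the space $\cJ_\chi$ is a relative fine compactified Jacobian of $\Sigma'$.
\end{proposition}

\begin{proof}
On a chart of finite type, choose a relatively ample line bundle $A$ on $\Sigma'$. Put $H=c^*\pi^*\omega^N\otimes A$ with $N$ large. Write $q'$ for the numbers attached to $H$, and $q$ for those attached to $\pi^*\omega$.

Since $\chi>0$, a nonempty proper subcurve $Y$ of a fiber of $\Sigma'$ falls into one of three cases.
\begin{enumerate}
\item[(i)] $Y$ consists of bubbles. Then $0<q'_Y<1$.
\item[(ii)] The complement of $Y$ consists of bubbles. Then $\chi-1<q'_Y<\chi$.
\item[(iii)] The uncontracted components of $Y$ form a nonempty proper subcurve $\overline Y\subset\Sigma_b$. Then $q'_Y$ and $q_{\overline Y}$ lie strictly between the same two consecutive integers.
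\end{enumerate}
In particular, $H$ defines a fine compactified Jacobian. We show that it has the required points. All conditions involved are fiberwise, so this suffices.

Let $F$ be $H$-stable. If $F$ has degree $d$ on a bubble, its torsion-free quotient on that bubble has Euler characteristic $d+1$. Case (ii) gives $d\geq0$. The largest subsheaf supported on a nonempty chain $R$ has Euler characteristic $w(F,R)-1$. Case (i) gives $w(F,R)\leq1$. Thus $F$ is admissible.

Conversely, let $F$ be admissible. The same calculations show that subsheaves supported on bubbles have Euler characteristic at most zero. They also show that nonzero quotients supported on bubbles have Euler characteristic at least one. The stability inequalities therefore hold in cases (i) and (ii).

It remains to compare case (iii) with the stability of $c_*F$, for admissible $F$. Fix $\overline Y$, and let $\overline G\subset c_*F$ be the largest subsheaf supported on it. If the support of $G\subset F$ has uncontracted part $\overline Y$, then
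$$\chi(G)\leq\chi(c_*G)\leq\chi(\overline G).$$
Equality holds when $G$ is the image of $c^*\overline G\to F$. Indeed, in that case $c_*G=\overline G$. Moreover $R^1c_*G=0$, because locally on $\Sigma_b$ the sheaf $G$ is a quotient of a free sheaf. So the inequalities in case (iii) hold exactly when $c_*F$ is stable.
\end{proof}

Conditions (1) and (3) in the definition of $\Gie$ are open. We therefore have an open embedding
\begin{equation}\label{open}
Z_{\chi,\chi'}\subset\cJ_\chi\times_T\cJ_{\chi'}.
\end{equation}
Let $\cP_T$ be the Poincar\'e sheaf of Theorem~\ref{MRV} on the right side, and let $\cP$ be its restriction to $Z_{\chi,\chi'}$.

\begin{lemma}\label{big}
In $\Gie(J_{\chi_1},\dots,J_{\chi_k})$, consider the open set where there are no bubbles and all the sheaves are invertible. Its complement has codimension at least two.
\end{lemma}

\begin{proof}
The space is open in $\cJ_{\chi_1}\times_T\cdots\times_T\cJ_{\chi_k}$, so it is flat over $T$. A bubble requires two of the parameters $u_j$ to vanish, which is a condition of codimension two. A noninvertible sheaf requires a singular curve, and such sheaves have positive codimension in each fiber by Theorem~\ref{MRV}(1).
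\end{proof}

\subsection{The key diagram and its geometric properties}
Apply the Gieseker construction to $\Sigma'\to\cC'\to T$, and put
$$\cN_\chi=\Gie(\cJ_\chi)\longrightarrow T.$$
A point of $\cN_\chi$ consists of two successive expansions $\cC''\to\cC'\to\cC$ and a sheaf on $\Sigma''$. By Proposition~\ref{fine} and Corollary~\ref{rational}, the stack $\cN_\chi$ is Cohen--Macaulay, and it is proper and flat over $T$. The derived direct image of its structure sheaf on $\cJ_\chi$ is $O_{\cJ_\chi}$.

\begin{lemma}\label{add}
There is a natural isomorphism
$$\Gie(J_{\chi_1},\dots,J_{\chi_k},J_\chi)\simeq\Gie(J_{\chi_1},\dots,J_{\chi_k})\times_T\cN_\chi.$$
In particular, the forgetful maps are proper and flat with Cohen--Macaulay fibers.
\end{lemma}

\begin{proof}
Take a family $(\cC'',F_1,\dots,F_k,F)$ on the left. Contract the bubbles above which $F_1,\dots,F_k$ all have degree zero, and call the result $\cC'$. These $k$ sheaves descend to $\Sigma'$. The sheaf $F$ has positive degree above every contracted bubble. Its direct image on $\Sigma'$ is admissible, so it lies in $\cJ_\chi$. We obtain a family on the right.

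For the inverse, pull $F_1,\dots,F_k$ back to $\Sigma''$. The last sheaf is admissible relative to $\Sigma$, because direct image preserves $w$.
\end{proof}

\begin{corollary}\label{parts}
Parts (1) and (2) of Theorem~\ref{main} hold.
\end{corollary}

\begin{proof}
Properness follows from Corollary~\ref{rational}. Over $U$ the common expansion is trivial, so $(p,q)$ is an isomorphism there. The codimension statements follow from Lemma~\ref{big}, applied to $Z_{\chi,\chi'}$ and to the two flat factors $M_\chi$ and $M_{\chi'}$.

The sheaf $\cP$ is MCM by \eqref{open} and Theorem~\ref{MRV}(2), and it extends $\cP_U$. Uniqueness and flatness follow from Lemma~\ref{CM}(1) and (4), using Lemma~\ref{add} and Corollary~\ref{smooth}. The same argument applies to $\cP^\vee$.
\end{proof}

Now write
$$Z=Z_{\chi,\chi'},\qquad W=\Gie(J_\chi,J_{\chi'},J_\chi).$$
Applying Lemma~\ref{add} to the middle sheaf gives $W=Z_{\chi,\chi}\times_T\cN_{\chi'}$. We obtain a commutative diagram
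\begin{equation}\label{key}
\begin{CD}
W@>{\nu}>>Z_{\chi,\chi}\times_T\cJ_{\chi'}\\
@V{\mu}VV@VV{\beta}V\\
Z\times_{M_{\chi'}}Z@>{\alpha}>>M_\chi\times_BM_\chi.
\end{CD}
\end{equation}
Here $\mu=(r_1,r_3)$, where $r_i:W\to Z$ keeps the $i$-th sheaf and the middle sheaf. The maps $\alpha$ and $\beta$ keep the two outer sheaves.

For $i=1,3$, let
$$f_i:W\to\cJ_\chi\times_T\cJ_{\chi'}$$
be $\nu$ followed by the projection that keeps the $i$-th sheaf and the middle sheaf. Thus $r_i$ and $f_i$ record the same pair of sheaves, but on different expansions.

\begin{proposition}\label{keyprop}
\begin{enumerate}
\item We have $R\mu_*O_W=O$ and $R\nu_*O_W=O$.
\item For $i=1,3$, we have $Lf_i^*\cP_T\simeq r_i^*\cP$ and $Lf_i^*\cP_T^\vee\simeq r_i^*\cP^\vee$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{local}, the map $\mu$ is locally a flat base change of a product of the maps in Lemma~\ref{toric}(3). The map $\nu$ is a flat base change of $\cN_{\chi'}\to\cJ_{\chi'}$. This proves (1).

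For (2), factor $f_i$ as
$$W\longrightarrow\cJ_\chi\times_T\cN_{\chi'}\longrightarrow\cJ_\chi\times_T\cJ_{\chi'}.$$
The sheaf $\cP_T$ is flat over $\cJ_{\chi'}$ with MCM fibers. By Lemma~\ref{CM}(3), its derived pullback along the second map is an MCM sheaf. The first map is flat with Cohen--Macaulay fibers, since $Z_{\chi,\chi}$ is open in $\cJ_\chi\times_T\cJ_\chi$. Hence $Lf_i^*\cP_T$ is an MCM sheaf.

The sheaf $r_i^*\cP$ is also MCM, by Lemmas~\ref{add} and~\ref{CM}(2). On the open set of Lemma~\ref{big}, both sheaves are the line bundle \eqref{P}. They are therefore isomorphic by Lemma~\ref{CM}(1). The proof for the duals is the same.
\end{proof}

\section{A non-extension result}

In this section we prove Theorem~\ref{negative}. The obstruction comes from the normal hypersurface
$$R=\mathbf C[x_0,x_1,x_2,y_0,y_1,y_2]/(x_0x_1x_2-y_0y_1y_2).$$
Let $D_{kl}$ be the prime divisor $x_k=y_l=0$, and consider the divisorial ideal
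$$\mathfrak a=\{f\in R:\ \operatorname{ord}_{D_{kl}}f\geq\min(k,l)\text{ for }0\leq k,l\leq2\}.$$

\begin{lemma}\label{notCM}
The ideal $\mathfrak a$ is not MCM at the origin.
\end{lemma}

\begin{proof}
The ideal is torus invariant. It is spanned by the monomials $x^\alpha y^\beta$ with $\alpha_k+\beta_l\geq\min(k,l)$ for all $k,l$. The conditions for $(1,1)$ and $(2,2)$ force the degree to be at least three. In degree three, $\mathfrak a$ contains the linearly independent elements
$$x_1x_2^2,\qquad x_1x_2y_2,\qquad x_2y_1y_2,\qquad y_1y_2^2.$$
It therefore needs at least four generators at the origin. The multiplicity of $R$ there is three, so Lemma~\ref{CM}(5) shows that $\mathfrak a$ is not MCM.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{negative}]
On an irreducible fiber with one node, choose a section of $\omega^n$ that has simple zeros and does not vanish at the node. Its $n$-th root defines an integral spectral curve $\Sigma_b$ with $n$ marked nodes. We work \'etale locally at $b$, where all spectral curves are integral and stability is automatic.

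Choose two of the marked nodes, with neighborhoods $N_1,N_2$ in $\Sigma$. A point $z_i\in N_i$ has coordinates $(a_i,b_i)$ with $a_ib_i=t$, pulled back from the base curve. For the appropriate degree $d$, consider the map
$$N_1\times_BN_2\times_B\operatorname{Pic}^d(\Sigma/B)\longrightarrow J_\chi,\qquad (z_1,z_2,L)\longmapsto I_{z_1}^\vee\otimes I_{z_2}^\vee\otimes L.$$
This map is smooth at the points where $z_1,z_2$ are the two nodes. Indeed, the family $I_{z_i}^\vee$ is the versal family of (a), and varying $L$ gives all locally trivial deformations.

By Proposition~\ref{local}, we get a smooth chart of $M_\chi$ that is also smooth over $\tV_{\{1,2\}}$. We use the toric chart
$$t=x_0x_1x_2,\qquad a_1=x_2,\qquad a_2=x_1x_2.$$
Do the same for $M_{\chi'}$, with points $z'_i=(a'_i,b'_i)$ and toric coordinates $y_0,y_1,y_2$. The product of the two charts over $B$ is a scheme $A$ with smooth maps
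$$M_\chi\times_BM_{\chi'}\longleftarrow A\longrightarrow\operatorname{Spec}R.$$
The image of the second map contains the origin.

Over $U$, all four points $z_i,z'_i$ are smooth points of the spectral curve. The pairing \eqref{P} is bilinear. Hence, up to a line bundle defined on all of $A$, the pullback of $\cP_U$ is $O(\Delta_1+\Delta_2)$, where $\Delta_i=\{z_i=z'_i\}$. On the same open set,
$$\operatorname{div}(a_i-a'_i)=\Delta_i+\{a_i=a'_i=0\},$$
and
$$\{a_1=a'_1=0\}+\{a_2=a'_2=0\}=\sum_{k,l}\min(k,l)\,D_{kl}.$$
So the pullback of $\cP_U$ agrees with the pullback of $\mathfrak a$, up to a line bundle on $A$.

Suppose that $\cP_U$ had an MCM extension. Its pullback to $A$ and the pullback of $\mathfrak a$ are both determined by their restrictions over $U$. The pullback of $\mathfrak a$ would therefore be MCM. Since $A$ is smooth over $\operatorname{Spec}R$, this contradicts Lemma~\ref{notCM}.
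\end{proof}

\section{Proof of the main theorem}

It remains to prove Theorem~\ref{reform}.

\begin{proof}
We use the diagram \eqref{key}. Since $Z\to M_{\chi'}$ is flat, base change and the projection formula give
$$K'\circ K\simeq R\alpha_*(\operatorname{pr}_1^*\cP\otimes^L\operatorname{pr}_2^*\cP^\vee).$$
Since $R\mu_*O_W=O$, we may compute this direct image on $W$. The maps $r_i$ are flat, so Proposition~\ref{keyprop}(2) yields
\begin{align*}
K'\circ K&\simeq R(\alpha\mu)_*(r_1^*\cP\otimes^Lr_3^*\cP^\vee)\\
&\simeq R(\beta\nu)_*(Lf_1^*\cP_T\otimes^LLf_3^*\cP_T^\vee).
\end{align*}

By \eqref{open}, the space $Z_{\chi,\chi}\times_T\cJ_{\chi'}$ is the open substack
$$p_{13}^{-1}(Z_{\chi,\chi})\subset\cJ_\chi\times_T\cJ_{\chi'}\times_T\cJ_\chi.$$
Let $\mathcal Q$ be the restriction of $p_{12}^*\cP_T\otimes p_{32}^*\cP_T^\vee$ to this open set. The tensor product agrees with the derived one, because both sheaves are flat over the middle factor. Thus
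$$Lf_1^*\cP_T\otimes^LLf_3^*\cP_T^\vee\simeq L\nu^*\mathcal Q.$$
Since $R\nu_*O_W=O$, we obtain $K'\circ K\simeq R\beta_*\mathcal Q$.

Factor $\beta$ through $Z_{\chi,\chi}$. By Proposition~\ref{fine}, Theorem~\ref{MRV}(3) applies to $\cJ_\chi$ and $\cJ_{\chi'}$. It shows that $Rp_{13*}\mathcal Q$ is a line bundle, placed in degree $g$, on the intersection of $Z_{\chi,\chi}$ with the diagonal of $\cJ_\chi\times_T\cJ_\chi$.

This intersection is an open substack of $\cJ_\chi$. It consists of the sheaves that are invertible along the preimages of the marked nodes and have positive degree above every bubble. It is therefore $M_\chi$, and its map to $M_\chi\times_BM_\chi$ is the diagonal. Hence
$$K'\circ K\simeq\Delta_*\lambda[-g]$$
for a line bundle $\lambda$ on $M_\chi$.

The pairing \eqref{P} is symmetric. Exchanging $\chi$ with $\chi'$, and exchanging the two outer factors, gives the same statement for $K\circ K'$. This proves Theorem~\ref{reform} and completes the proof of Theorem~\ref{main}.
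\end{proof}

\end{document}
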